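\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,microtype,tikz}
\usepackage{hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\prv}{prev}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\title{A short proof of Gr\"unbaum's digon conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gr\"unbaum conjectured in 1972 that a simple arrangement of $n>2$ pairwise crossing pseudocircles has at most $2n-2$ digons. Ackerman, Dam\'asdi, Keszegh, Pinchasi and Raffay proved this by drawing an auxiliary graph, analyzing its crossings case by case, and applying the Strong Hanani--Tutte Theorem. We give a short, self-contained proof that consists of one observation about four pseudocircles and a dimension count.
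\end{abstract}

\section{Introduction}

A family $\F$ of simple closed curves in the plane is a family of \emph{pairwise crossing pseudocircles} if any two of its members have exactly two common points and cross at both. The curves cut the plane into the vertices, edges and faces of the \emph{arrangement} $\A(\F)$. We call $\F$ and $\A(\F)$ \emph{simple} if no three curves share a point. A face with exactly two edges is a \emph{digon}. These edges lie on two different pseudocircles, which are said to \emph{form}, or to \emph{support}, the digon.

Gr\"unbaum~\cite[Conjecture 3.6]{G72} gave arrangements with $2n-2$ digons and conjectured that this is the maximum. Agarwal et al.~\cite{ANPPSS04} proved the bound when some point is surrounded by all the pseudocircles, and Felsner, Roch and Scheucher~\cite{FRS23} proved it when some three pseudocircles pairwise form digons. Ackerman, Dam\'asdi, Keszegh, Pinchasi and Raffay settled first the case of geometric circles~\cite{circles} and then the whole conjecture~\cite{ADKPR}.

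\begin{theorem}[\cite{ADKPR}]\label{thm:main}
A simple arrangement of $n>2$ pairwise crossing pseudocircles has at most $2n-2$ digons. The bound is attained for every $n\ge4$.
\end{theorem}

(For $n=3$ there are at most three digons, by Proposition~\ref{prop:three}(b) below.)

As far as we know, the proof in~\cite{ADKPR} is the only one that has appeared. It adds a transversal pseudocircle to the family and draws along it the bipartite double cover of the graph whose edges are the digons. A case analysis involving up to five curves shows that independent edges of this drawing cross evenly. The Strong Hanani--Tutte Theorem and Euler's formula then give the bound.

Our proof needs no additional curve, no double cover, no drawing of a graph and no planarity criterion. Suppose that there are $m$ digons. Removing their edges from the pseudocircles leaves $2m$ arcs, which group naturally into at most $m/2$ cycles. We show that a circulation in the graph of digons is determined by one real number for each of these cycles. The circulations form a space of dimension at least $m-n+1$, so $m-n+1\le m/2$, which is the theorem.

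Some ingredients come from earlier work. Proposition~\ref{prop:three} collects observations from~\cite{circles,ADKPR}, which we prove again. Lemma~\ref{lem:four} is close to the description of four pseudocircles in the last step of~\cite{ADKPR}, and its proof uses alternating chords, as is done for circles in~\cite{circles}. The idea of recording which of the two curves of a digon is met first along a third curve is that of the drawing rules in~\cite{ANPPSS04,ADKPR}. What is new is to sum these records against a circulation and count dimensions.

\subsection{Outline}
Section~\ref{sec:tools} contains the topological part of the argument. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} relates the proof to the projective plane.

\section{Terminology and tools}\label{sec:tools}

Let $\F$ be a simple family of $n>2$ pairwise crossing pseudocircles. We work on the sphere, so the unbounded face plays no special role. Two pseudocircles are \emph{partners} if they form a digon.

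We use two standard facts of plane topology. First, two members $\alpha,\beta$ of $\F$ cut the sphere into four discs, one for each choice of a side of $\alpha$ and a side of $\beta$. We call them the \emph{regions} of $\alpha\cup\beta$. A digon formed by $\alpha$ and $\beta$ is a region that no other pseudocircle meets. Two regions are \emph{opposite} if they lie on different sides of both curves. Second, if two arcs in a disc have endpoints that alternate along its boundary, and meet only in finitely many crossings, then the number of these crossings is odd.

\begin{prop}\label{prop:three}
Suppose that $\alpha$ and $\beta$ form a digon $D$.
\begin{enumerate}[(a)]
\item Every other $\gamma\in\F$ crosses them in the cyclic order $\alpha,\alpha,\beta,\beta$. The two arcs of $\gamma$ between consecutive crossings that join $\alpha$ to $\beta$ lie in the region opposite to $D$.
\item $D$ is the only digon formed by $\alpha$ and $\beta$.
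\item All the digons supported by $\alpha$ lie on the same side of $\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
If the order were $\alpha,\beta,\alpha,\beta$, then $\gamma$ would visit all four regions, including $D$. Hence the order is $\alpha,\alpha,\beta,\beta$. This means that $\gamma$ visits one region twice, along the two arcs joining $\alpha$ to $\beta$, and visits each of the two regions adjacent to it once. Only the opposite region is left, so it is $D$. This proves (a) and, since $n>2$, also (b).

Suppose that $\alpha$ forms a digon with some $\gamma$ on the side not containing $D$. By (b), $\gamma\ne\beta$. On one side of $\alpha$ the curve $\beta$ consists of a single edge of $\A(\F)$, and on the other side $\gamma$ does. So $\beta$ and $\gamma$ cross on neither side, which is a contradiction.
\end{proof}

The next lemma says that two partners see any two other partners in the same order.

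\begin{lemma}\label{lem:four}
Let $\{\alpha,\beta\}$ and $\{\gamma,\delta\}$ be disjoint pairs of partners, and let $D$ be the digon of $\alpha$ and $\beta$, with vertices $u$ and $v$. Let $a\subset\alpha$ and $b\subset\beta$ be the arcs from $v$ to $u$ that do not bound $D$. Then listing the crossings with $\gamma$ and $\delta$ along $a$ and along $b$ gives the same word in the letters $\gamma,\delta$.
\end{lemma}

\begin{proof}
The region $R$ opposite to $D$ is a disc bounded by $a\cup b$. By Proposition~\ref{prop:three}(a), each of $\gamma$ and $\delta$ has two arcs in $R$ that join $a$ to $b$. The endpoints of these four arcs are all the crossings to be listed.

Any two of the four arcs cross an even number of times. Indeed, two arcs of the same curve are disjoint. The two points of $\gamma\cap\delta$ are the vertices of a digon, so they are joined by an edge of $\A(\F)$ on $\gamma$ and by one on $\delta$. Hence each of the four arcs contains both of these points or neither.

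It follows that no two of the arcs have alternating endpoints on the boundary of $R$. Thus the four arcs meet $a$ and $b$ in the same order.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Suppose that $\F$ has $m>2n-2$ digons, with $n>2$ as small as possible. By Proposition~\ref{prop:three}(b) there are exactly $m$ pairs of partners, so $m\le\binom n2$ and $n\ge5$. Every pseudocircle supports at least two digons, as otherwise we could delete it and get a smaller counterexample. Using Proposition~\ref{prop:three}(c), orient each pseudocircle so that the digons it supports lie to its left.

\subsection{Circulations and weights}

A \emph{circulation} is a function $\varphi\colon\F\times\F\to\mathbb R$ that vanishes except on pairs of partners and satisfies
\[
\varphi(\gamma,\delta)=-\varphi(\delta,\gamma)
\qquad\text{and}\qquad
\sum_{\eta\in\F}\varphi(\gamma,\eta)=0
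\qquad\text{for all }\gamma,\delta\in\F.
\]
There is one unknown for each pair of partners, and the $n$ equations on the right add up to $0=0$. So the circulations form a vector space of dimension at least $m-n+1$.

Let $s$ be an edge of $\A(\F)$ on a pseudocircle $\alpha$, and let $P$ be a pair of partners with $\alpha\notin P$. Start in the interior of $s$ and walk along $\alpha$. Let $\nxt(s,P)$ be the member of $P$ that we cross first when walking forward, and let $\prv(s,P)$ be the one that we cross first when walking backward. Given a circulation $\varphi$, the \emph{weight} of $s$ is
\[
w(s)=\sum_{P\not\ni\alpha}\varphi\bigl(\prv(s,P),\nxt(s,P)\bigr),
\]
where the sum is over unordered pairs of partners. The weight depends linearly on $\varphi$. Note that the term of $P$ is zero if $\prv(s,P)=\nxt(s,P)$.

\begin{lemma}\label{lem:weights}
The weights have the following two properties.
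\begin{enumerate}[(a)]
\item If the edge $s'$ follows the edge $s$ on $\alpha$, and the vertex between them lies on $\beta\ne\alpha$, then $w(s')-w(s)=\varphi(\alpha,\beta)$.
\item If $s$ and $t$ are the two edges of a digon, then $w(t)=-w(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Only the terms of pairs $P=\{\beta,\delta\}$ with $\delta\ne\alpha$ can change. The cyclic order of their crossings along $\alpha$ is $\beta,\beta,\delta,\delta$, so $(\prv,\nxt)$ changes either from $(\delta,\beta)$ to $(\beta,\beta)$, or from $(\beta,\beta)$ to $(\beta,\delta)$. Either way the term increases by $\varphi(\beta,\delta)$. Therefore
\[
w(s')-w(s)=\sum_{\delta\ne\alpha}\varphi(\beta,\delta)=-\varphi(\beta,\alpha)=\varphi(\alpha,\beta).
\]

(b) Let $s\subset\alpha$ and $t\subset\beta$. The digon is to the left of both edges, so $s$ runs from one of its vertices, $u$, to the other, $v$, while $t$ runs from $v$ to $u$. A pair $P$ containing $\alpha$ has no term in $w(s)$. If it has a term in $w(t)$, then this term is $\varphi(\alpha,\alpha)=0$, because both ends of $t$ lie on $\alpha$. Likewise, the pairs containing $\beta$ contribute nothing to either weight.

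For any other pair $P$, consider the common word given by Lemma~\ref{lem:four}. Its first letter equals both $\nxt(s,P)$ and $\prv(t,P)$, and its last letter equals both $\prv(s,P)$ and $\nxt(t,P)$. Hence the terms of $P$ in $w(s)$ and $w(t)$ are negatives of each other.
\end{proof}

\subsection{Counting dimensions}

By Proposition~\ref{prop:three}(b), no two digons share a vertex. Remove the edges of all digons from the pseudocircles, and call the remaining arcs \emph{links}. A pseudocircle that supports $d$ digons has $d$ links, so there are $2m$ links in total. Each link \emph{departs} from one digon and \emph{arrives} at a different one.

Inside a link, its pseudocircle crosses none of its partners. So by Lemma~\ref{lem:weights}(a) all the edges of a link have the same weight, which we call the weight of the link. Now consider a digon formed by $\alpha$ and $\beta$. Let $p$ be the weight of its edge on $\alpha$, and let $q=\varphi(\alpha,\beta)$. By Lemma~\ref{lem:weights}, the four links at this digon have the following weights (see Figure~\ref{fig:links}):
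\begin{equation}\label{eq:table}
\begin{array}{c|cc}
 & \text{arriving} & \text{departing}\\ \hline
\text{on }\alpha & p-q & p+q\\
\text{on }\beta & -p+q & -p-q
\end{array}
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,scale=1.1]
\fill[black!12] plot[domain=-1:1] (\x,{0.3*(\x*\x-1)}) -- plot[domain=1:-1] (\x,{0.3*(1-\x*\x)}) -- cycle;
\draw[thick,->] plot[domain=-2.2:2.2,samples=50] (\x,{0.3*(\x*\x-1)});
\draw[thick,dashed,->] plot[domain=2.2:-2.2,samples=50] (\x,{0.3*(1-\x*\x)});
\fill (-1,0) circle (1.5pt);
\fill (1,0) circle (1.5pt);
\node at (2.45,1.25) {$\alpha$};
\node at (-2.45,-1.25) {$\beta$};
\node at (0,-0.55) {$p$};
\node at (0,0.55) {$-p$};
\node at (-2.4,0.5) {$p-q$};
\node at (2.4,0.5) {$p+q$};
\node at (2.5,-0.5) {$-p+q$};
\node at (-2.5,-0.5) {$-p-q$};
\end{tikzpicture}
\caption{The weights around a digon formed by $\alpha$ (solid) and $\beta$ (dashed).}
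\label{fig:links}
\end{figure}

Define a graph $H$ whose vertices are the links. At each digon, join the two arriving links to each other, and join the two departing links to each other. By~\eqref{eq:table}, adjacent links have opposite weights.

The two kinds of edges of $H$ form two perfect matchings. These matchings are disjoint: if a link on $\alpha$ and a link on $\beta$ were joined in both, then $\alpha$ and $\beta$ would form two different digons. So $H$ is a disjoint union of even cycles, each of length at least four. The number $k$ of these cycles is therefore at most $2m/4=m/2$.

Choose one link from each cycle, and map every circulation to the $k$ weights of the chosen links. This linear map is injective. Indeed, if the chosen links have weight zero, then so do all links, and~\eqref{eq:table} gives $q=0$ at every digon, that is, $\varphi=0$. Consequently,
\begin{equation}\label{eq:count}
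m-n+1\le k\le m/2 .
\end{equation}
Hence $m\le2n-2$. This contradiction proves the upper bound.

\subsection{Tightness}

Examples attaining the bound go back to Gr\"unbaum~\cite{G72}; we describe one for completeness. Let $n\ge4$. Take the half-planes $y\ge1$ and $y\le-1$, and $n-2$ unit discs centered at distinct points of the segment from $(0,0)$ to $(2,0)$, including both of its ends. An inversion centered at $(5,0)$ turns these sets into $n$ discs.

The images of the two half-planes touch each other and all the other discs, and the images of the two extreme unit discs touch each other. This gives $1+2(n-2)+1=2n-2$ pairs, all touching externally. All other pairs of boundary circles cross. No point lies on three of the circles, because the unit circles have collinear centers and touch the two lines at distinct points. Now increase all radii slightly. The result is a simple family of pairwise crossing circles in which every touching point has become a digon. This finishes the proof of Theorem~\ref{thm:main}.\qed

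\section{Concluding remarks}\label{sec:remarks}

The inequality $m-n+1\le k$ in~\eqref{eq:count} has a topological meaning. Its proof used only that every pseudocircle supports at least two digons. Assume this, and assume also that the graph $G$ on $\F$ in which partners are adjacent is connected. Each cycle of $H$ traces a closed walk in $G$. (These are the classical left-right, or Petrie, walks of $G$ with respect to the cyclic orders of the digons along the pseudocircles.) Glue a disc to $G$ along each of the $k$ walks. Every edge of $G$ is used twice, and the corners at a vertex $\alpha$ are the links of $\alpha$, which close up into a single cycle. We thus obtain a closed connected surface of Euler characteristic $n-m+k\ge1$, that is, a sphere or a projective plane, in which $G$ is embedded with all faces of even length.

That digon graphs embed in the projective plane is stated without proof in~\cite{ADKPR}, and Dam\'asdi~\cite{D26} has announced a characterization of the closely related tangency graphs. Embeddings of the same kind underlie the bound of $2n-2$ edges for generalized thrackles, which Cairns and Nikolayevsky~\cite{CN00} proved by homological methods. The weights used here allow one to reach the bound for digons without constructing the surface.

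\end{document}
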